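\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Monomer correlations on the triangular lattice]
{Monomer-monomer correlations on the triangular lattice: An exact formula for all weights and all separations}
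\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the monomer-monomer correlation function $K_2(r)$ of the dimer model on the
triangular lattice for arbitrary positive weights $a,b,c$ and an arbitrary separation $r\in\Z^2$.
We show that $K_2(r)$ is bilinear in two Pfaffians taken at half the separation, and we express
these through a Fredholm determinant with an explicit scalar kernel. This gives $K_2(\infty)$ in
closed form and the leading correction to it in every direction. If one of $1/a,1/b,1/c$ is the
sum of the other two, $K_2(r)$ reduces exactly to a product of two Green functions. Otherwise the
correction is an exponential times $|r|^{-1}$, except in finitely many directions, where the power
is $|r|^{-2/3}$ or $|r|^{-1/2}$. For the weights $(1,1,t)$ and adjacent rows, this extends the
asymptotic formulae of Basor and Bleher to all $t>0$, including $t=\frac12$ and $t=1$, and corrects
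their amplitudes. The proof is based on writing the Kasteleyn matrix as the antisymmetric part of
a local orthogonal matrix.
\end{abstract}

\maketitle

\section{Introduction}

We take up a problem studied by Fendley, Moessner, and Sondhi \cite{FMS}, Basor and
Ehrhardt \cite{BE}, and Basor and Bleher \cite{BB}. The triangular lattice has the vertex set $\Z^2$
and the edges $\{x,x+e_j\}$ of weight $a_j$, where
\[
e_1=(1,0),\quad e_2=(0,1),\quad e_3=(-1,-1),\qquad (a_1,a_2,a_3)=(a,b,c)\in(0,\infty)^3 .
\]
Let $Z_M$ be the dimer partition function of the torus $\Z^2/2M\Z^2$, and $Z_M(x,y)$ that of the
torus with $x$ and $y$ removed. The monomer-monomer correlation function is
\[
K_2(r)=\lim_{M\to\infty}\frac{Z_M(x,x+r)}{Z_M}\,,\qquad r\ne0 .
\]
Its nonzero limit at infinity expresses the deconfinement of monomers. This is of interest for
the quantum dimer model, see \cite{MS,FMS} and the recent work of Xu \cite{Xu}.

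The papers \cite{FMS,BE,BB} concern the weights $(1,1,t)$ and the separation $r=(n,1)$. A
determinantal formula is derived in \cite{FMS}, and its limit as $n\to\infty$ is found in \cite{BE}.
The leading correction is studied in \cite{BB} for $0<t<\frac12$ and $\frac12<t<1$, and the
isotropic case $t=1$ is left there as an open problem. We know of no earlier exact asymptotic
results for other weights or directions.

Our goal is to remove the restrictions on both the weights and the separation. Put
\begin{equation}\label{k}
S=\sqrt{a^2+b^2+c^2},\qquad \Sigma=a^2b^2+b^2c^2+c^2a^2,\qquad
k^2=\frac{\Sigma-2abcS}{\Sigma+2abcS}\,.
\end{equation}
The number $k^2$ is negative, zero, or positive according as the largest of $1/a,1/b,1/c$ is less
than, equal to, or greater than the sum of the other two. For the weights $(1,1,t)$ it has the sign
of $\frac12-t$. In keeping with \cite{BB}, we call the cases $k^2>0$, $k=0$, and $k^2<0$ subcritical, critical,
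and supercritical. We proceed as follows.
\begin{enumerate}
\item We write the Kasteleyn matrix as $S(W-W^{\rm T})$ with a local orthogonal matrix $W$. This splits
$K_2$ into products of Pfaffians associated with $I-W$ and $I+W$.
\item We find the Wiener--Hopf factorization of the resulting $2\times2$ symbol. The two factors commute.
\item We express the Pfaffians, at any separation, through one Fredholm determinant.
\item We determine the dominant zeros of the spectral polynomial in each direction, and apply the
saddle point method.
\end{enumerate}

These steps occupy Sections \ref{sPf}--\ref{sDir}, and the main results are Theorems \ref{exact} and
\ref{dir}. Section \ref{sRow} treats adjacent rows and compares the outcome with \cite{BB} and with the
numerical data of \cite{FMS}. The longer proofs are in Appendices \ref{AppA}--\ref{AppC}.

Several ideas have antecedents. For the square lattice, where the problem goes back to Fisher and
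Stephenson \cite{FS}, Au-Yang and Perk \cite{AP} found that the monomer correlation is a product of two
critical Ising correlations; see also Dub\'edat \cite{Dub}. A description by two massive Ising models was
proposed in \cite{FMS} for the continuum limit $t\to0$. Theorem \ref{split} can be read as a lattice
version of that picture, with $k=0$ as the counterpart of Stephenson's disorder line \cite{Ste}, but we
neither use nor prove an identification with a spin model. Orthogonal network operators are known in the
Ising setting \cite{MC}. Step (3) is modeled on the formula of Geronimo--Case \cite{GC} and
Borodin--Okounkov \cite{BO} and on the Ising form factor expansions \cite{WMTB,Pal}. For $a=b=c$, the
geometric construction of the correlation length in step (4) appears in the study of the Green function by
Ioselevich, Ivanov, and Feigel'man \cite{IIF}.

\section{Monomer-monomer correlation function in terms of two Pfaffians}\label{sPf}

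We call the points $h\in2\Z^2$ \emph{centers} and the other points of $\Z^2$ \emph{kagome sites}. A kagome site
can be written in a unique way as $h+e_j$, and in a unique way as $h'-e_j$. Let $\nu_j=a_j/S$, and let $W$ be the matrix on
$\Z^2$ whose nonzero entries are
\begin{equation}\label{W}
W(h,h-e_j)=\nu_j,\quad W(h+e_j,h)=-\nu_j,\quad W(h+e_i,h-e_j)=\sum_l\epsilon_{ijl}\nu_l .
\end{equation}
It consists of $4\times4$ blocks with the rows $h,h+e_j$ and the columns $h,h-e_j$. Each block is the matrix of
multiplication by a unit quaternion, so $W$ is orthogonal. The matrix
\[
\K=S(W-W^{\rm T})
\]
has the entries $\pm a_j$ on the edges parallel to $e_j$. By \eqref{W}, the counterclockwise product of its entries
around every face is positive. Hence $\K$ is a Kasteleyn matrix.

The Schur complement of the centers in $I\mp W$ is $I-U_\pm$, where
\begin{equation}\label{U}
U_\pm(h+e_i,h-e_j)=-\nu_i\nu_j\pm\sum_l\epsilon_{ijl}\nu_l .
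\end{equation}
Write $U=U_+$, and let $R$ be its $3\times3$ block. It is orthogonal and $\det R=-1$. On the plane waves
$\psi(2(m,n)+e_j)=z^mw^n\psi_j$, the operator $U$ acts as $R\diag(z^{-1},w^{-1},zw)$, and
$S^2\det(I-U_\pm)=P(z,w)$, where
\begin{equation}\label{P}
P=a^2(2+z+z^{-1})+b^2(2+w+w^{-1})+c^2(2+zw+z^{-1}w^{-1}).
\end{equation}
Since $P>0$ on the unit torus, the Cayley transforms
\[
G^\pm=(I\pm W)(I\mp W)^{-1},\qquad G=G^+,
\]
are bounded and antisymmetric, and their entries are real analytic in the weights. On the kagome sites,
$G^\pm=(I+U_\pm)(I-U_\pm)^{-1}$.

The faces that contain no center are the \emph{upper triangles} $\{(0,1),(1,1),(1,2)\}+h$ and their negatives, the
\emph{lower triangles}. Every kagome site belongs to one triangle of each kind. Thus the triangles are the vertices, and
the kagome sites are the edges, of a honeycomb graph whose faces correspond to the centers. A \emph{string}
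$\ga=(x_1,\dots,x_{2l})$ is a walk of even length in this graph, with distinct edges $x_i$. Let $G_\ga=(G(x_i,x_j))$, and
let $\sgn\ga$ be $(-1)$ to the number of $i$ with $x_{2i}-x_{2i-1}\in\{e_1,e_2,e_3\}$. For a string from a triangle $T$
to $T+2p$, define
\begin{equation}\label{C}
\sgn\ga\,\Pf G_\ga=\begin{cases}C(p),& T\text{ upper},\\ C^*(p),& T\text{ lower}.\end{cases}
\end{equation}
In particular, $C(0)=C^*(0)=1$. Every $r\in\Z^2$ has a decomposition
\begin{equation}\label{pq}
r=p+q,\qquad p-q\in\{0,\pm e_1,\pm e_2,\pm e_3\},
\end{equation}
which is unique up to order. From now on $p,q$ are attached to $r$ in this way.

\begin{theo}\label{split}
The functions $C$ and $C^*$ do not depend on the choice of the string, and they are even. For all
$a,b,c>0$ and $r\neq0$, the limit $K_2(r)$ exists, and
\begin{equation}\label{splitf}
K_2(r)=\frac1{4S}\,\big|C(p)C(q)-C^*(p)C^*(q)\big|.
\end{equation}
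\end{theo}

The proof is in Appendix \ref{AppA}.

\section{Wiener--Hopf factorization}\label{WH}

Let us restrict $G$ to the odd rows. By \emph{block} $(j,n)$ we mean the ordered pair of sites $(2j,2n+1)$,
$(2j-1,2n+1)$. On a plane wave, its two components are $\psi_2$ and $w\psi_3$. Write
\begin{gather*}
P=B(z)w+E(z)+B(z^{-1})w^{-1},\\
B=b^2+c^2z,\qquad E=2S^2+a^2(z+z^{-1}),
\end{gather*}
and set
\begin{equation}\label{uv}
u=aS+bc,\quad v=aS-bc,\quad d=\sqrt{u^2-a^4}=\sqrt{\Sigma+2abcS},\quad \kappa=u+d .
\end{equation}
Since $\det U=-1$, the Cayley--Hamilton theorem gives
\[
\det(I-U)\,G=2(U-U^{-1})+(\Tr U^{-1}-\Tr U)I .
\]
Using $S^2R_{23}=v$ and $S^2R_{32}=-u$, we find that the symbol of $G$ on blocks is $(\mathcal M+wP_w\sg_3)/P$, where
$\sg_3=\diag(1,-1)$ and
\[
\mathcal M(z)=\begin{pmatrix}a^2(z^{-1}-z)&2(u+vz)\\-2(u+vz^{-1})&a^2(z^{-1}-z)\end{pmatrix}.
\]
We have $\det\mathcal M=E^2-4B(z)B(z^{-1})$. Indeed, both sides are invariant under $z\to z^{-1}$, have the leading term
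$a^4z^2$, and take the values $16a^2S^2$ and $16b^2c^2$ at $z=1$ and $z=-1$. Let
\[
\De(z)=\sqrt{\det\mathcal M(z)},\qquad \La(z)=\frac{\De(z)-E(z)}{2B(z)},\qquad \Phi(z)=\frac{\mathcal M(z)}{\De(z)},
\]
with $\De>0$ on $|z|=1$. On this circle $\La$ is the root $w$ of $wP$ with $|w|<1$. By the residue theorem in $w$, the entry of $G$
between the blocks $(j,n)$ and $(j',0)$ is
\begin{equation}\label{Gn}
\oint z^{j-j'}\La^n\,(\Phi+\sg_3)\,\frac{dz}{2\pi iz}\,,\qquad n\ge1 .
\end{equation}
For $n=0$ the term $\sg_3$ is omitted, which makes no difference if $j\ne j'$.

Introduce the matrices
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\mathsf A=\frac1\kappa\begin{pmatrix}0&-a^2\\a^2&-2v\end{pmatrix},\quad
Y(z)=\frac{I-z\mathsf A}{\sqrt{\det(I-z\mathsf A)}}\,,\quad Y(0)=I .
\]
The eigenvalues of $\mathsf A$ are
\begin{equation}\label{alpha}
\al,\al'=\frac{-v\pm\sqrt{v^2-a^4}}{\kappa}\,.
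\end{equation}
We label them so that $|\al|\ge|\al'|$, and $\operatorname{Im}\al>0$ if they are not real. They lie in the unit disk,
because $|v|<u$ and $a^2<u$. From $\kappa+a^4/\kappa=2u$, $\kappa-a^4/\kappa=2d$, and $v^2-a^4=\Sigma-2abcS$ we get
\begin{equation}\label{alk}
\al\al'=\frac{a^4}{\kappa^2},\qquad 1-\al\al'=\frac{2d}\kappa,\qquad k^2=\Big(\frac{\al-\al'}{1-\al\al'}\Big)^2 .
\end{equation}
Finally, let
\[
L(z)=z+z^{-1}+\frac{2v}\kappa,\qquad f_\pm(z)=\frac{\De(z)\pm a^2L(z)}{2d}\,.
\]

\begin{theo}\label{factor}
We have
\begin{gather}
\De^2=\kappa^2(1-\al z)(1-\al'z)(1-\al/z)(1-\al'/z)=4d^2+4dvL+a^4L^2,\label{De}\\
\Phi(z)=J\,Y(z)\,Y(z^{-1})^{-1},\label{fac}\\
Y^{\rm T}(\Phi+\sg_3)Y^{-1}=\frac{2d}{\De}\begin{pmatrix}1\\-f_-\end{pmatrix}\begin{pmatrix}f_+&1\end{pmatrix}.\label{rank}
\end{gather}
\end{theo}

\begin{proof}
Multiplying out, $\mathcal M=\kappa J(I-z\mathsf A)(I-z^{-1}\adj\mathsf A)$. This gives \eqref{fac} and the first
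equality in \eqref{De}. Let $\sg_1=J^{-1}\sg_3$. Since $\det Y=1$ and $\sg_1\mathsf A\sg_1=\adj\mathsf A$, we have
$Y^{\rm T}J=JY^{-1}$ and $\sg_1Y^{-1}=Y\sg_1$. Also $Y(z)$ and $Y(z^{-1})$ commute. Hence the left side of \eqref{rank} is
$J\big[(Y(z)Y(z^{-1}))^{-1}+\sg_1\big]$, and
\[
\De\,(Y(z)Y(z^{-1}))^{-1}=2d\,I-\kappa L\adj\mathsf A=\begin{pmatrix}2d+2vL&-a^2L\\a^2L&2d\end{pmatrix}.
\]
The determinant of this identity is the second equality in \eqref{De}, that is, $f_+f_-=1+vL/d$. Now \eqref{rank} follows.
\end{proof}

\section{Fredholm determinant formula}\label{sFr}

A symmetry of the lattice permutes the weights and moves any $r$ into the sector
\[
\mathcal S=\{(m,n):0\le n\le m\}.
\]
So we assume that $r\in\mathcal S$. Then $p,q\in\mathcal S$ as well. For $p=(m,n)$, consider the complex measure on the unit circle
and the two kernels
\begin{equation}\label{mu}
d\mu_p(z)=\frac{2d}{\De(z)}\,z^m\La(z)^n\,\frac{dz}{2\pi iz}\,,\qquad
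h_\pm(z,z')=\frac{f_\pm(z)-f_\pm(z')}{1-zz'}\,.
\end{equation}
Since $f_\pm(z^{-1})=f_\pm(z)$, the kernels are analytic for $|\al|<|z|,|z'|<|\al|^{-1}$. Define the operators
\[
(H_\pm\chi)(z)=\int h_\pm(z,z')\,z'\chi(z')\,d\mu_p(z')
\]
and the numbers
\begin{equation}\label{Frho}
F(p)=\det(I+H_+H_-),\qquad \rho(p)=\int\big[(I+H_+H_-)^{-1}1\big]\,d\mu_p .
\end{equation}
The second formula is used when $F(p)\ne0$ and $p\ne0$, and we put $\rho(0)=1$. The terms of the Fredholm series are
integrals of analytic functions. We may therefore replace the unit circle by any circle to which the integrands continue analytically.

\begin{theo}\label{fred}
For $p\in\mathcal S$ we have $C(p)^2=\sqrt{1-k^2}\,F(p)$. If $F(p)\ne0$, then $C^*(p)=\rho(p)C(p)$.
\end{theo}

The proof is in Appendix \ref{AppB}. The first term of the series for $\rho$ is a multiple of the Green function of $P$:
\begin{equation}\label{I1}
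I_1(p)=\int d\mu_p=\frac{2d}{(2\pi)^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi
\frac{e^{i(m\theta+n\theta')}\,d\theta\,d\theta'}{P(e^{i\theta},e^{i\theta'})}\,.
\end{equation}

\begin{theo}\label{exact}
Let $a,b,c>0$, $r\in\mathcal S\setminus\{0\}$, and
\begin{equation}\label{Kinf}
K_2(\infty)=\frac{\sqrt{1-k^2}}{4S}=\frac12\sqrt{\frac{abc}{S(\Sigma+2abcS)}}\,.
\end{equation}
Whenever $F(p)F(q)\ne0$,
\begin{equation}\label{main}
K_2(r)=K_2(\infty)\sqrt{F(p)F(q)}\;\big|1-\rho(p)\rho(q)\big| .
\end{equation}
For each $r$ this condition holds on a dense open set of weights, so \eqref{main} determines $K_2(r)$ for all weights
by continuity. In the critical case $k=0$,
\begin{equation}\label{crit}
K_2(r)=\frac1{4S}\big(1-I_1(p)I_1(q)\big).
\end{equation}
\end{theo}

\begin{proof}
Formula \eqref{main} combines Theorems \ref{split} and \ref{fred}. If $k=0$, then $v=\pm a^2$ and \eqref{De} gives
$\De=2d+vL$. Hence one of $f_\pm$ is constant, so that $F=1$ and $\rho=I_1$. Moreover
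$|I_1(p)|\le I_1(0)=2d/(\kappa(1-\al^2))=1$, which proves \eqref{crit}. In particular, the analytic function $C(p)$
of the weights does not vanish identically, and its zero set is nowhere dense.
\end{proof}

Formula \eqref{crit} shows that $K_2(r)\to K_2(\infty)$ when $k=0$, and Theorem \ref{two} below shows this when
$k\ne0$. For the weights $(1,1,t)$, formula \eqref{Kinf} is the result of \cite{BE}.

\section{Asymptotics of the monomer-monomer correlation function. Arbitrary direction}\label{sDir}

In this section $k\ne0$. We say that a zero $(z,w)$ of $P$ lies over the point $(\ln|z|,\ln|w|)$. Consider the set of points of
$\R^2$ over which there is no zero, and let $\B$ be its component containing the origin. Put
\[
\tau(r)=\sup_{\xi\in\B}\langle r,\xi\rangle .
\]

\begin{lem}\label{amoeba}
The set $\B$ is bounded, convex, and symmetric about the origin.
\begin{enumerate}
\item[(a)] If $\xi\in\B$, then $|\al|<e^{\xi_1}<|\al|^{-1}$. The function $\La$ continues analytically to the
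circle $|z|=e^{\xi_1}$, and $|\La|<e^{\xi_2}$ there.
\item[(b)] Over each point of $\partial\B$ there is either exactly one zero, which is real, or exactly one pair of conjugate zeros.
If $k^2>0$, the zero is real and $\partial\B$ has nonzero curvature.
\item[(c)] At each point of $\partial\B$ there is only one supporting line. Its normal is proportional to the nonzero vector
$(zP_z,wP_w)$ at a zero over that point.
\item[(d)] $\tau(e_1)=-\ln|\al|$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{AppC}. Let $h(z,z')=zz'h_+(z,z')h_-(z,z')$, that is,
\begin{equation}\label{h}
h(z,z')=\frac{zz'\big[(\De(z)-\De(z'))^2-a^4(L(z)-L(z'))^2\big]}{4d^2(1-zz')^2}\,,
\end{equation}
and let
\[
I_2(p)=\frac12\iint h(z,z')\,d\mu_p(z)\,d\mu_p(z').
\]

\begin{theo}\label{two}
As $|r|\to\infty$, uniformly in the direction of $r\in\mathcal S$,
\begin{equation}\label{twof}
\frac{K_2(r)}{K_2(\infty)}=1-I_1(p)I_1(q)-I_2(p)-I_2(q)+\Oh\big(e^{-2\tau(r)}\big).
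\end{equation}
\end{theo}

\begin{proof}
Choose $\xi\in\B$ with $\langle p,\xi\rangle\le1-\tau(p)$, and move the contour to $|z|=e^{\xi_1}$. The zeros of
$\De^2$ are simple, so $\int|dz/\De|$ is bounded uniformly in $\xi$. By Lemma \ref{amoeba}(a), the total variation of
$\mu_p$ is $\Oh(\ep)$ with $\ep=e^{-\tau(p)}$. The kernels $h_\pm$ are uniformly bounded on these circles: by analyticity if the radius is
close to $1$, and by \eqref{mu} otherwise. Thus $H_\pm$ have Hilbert--Schmidt norm $\Oh(\ep)$ in $L^2(|\mu_p|)$. Since
$h_\pm$ are antisymmetric, $\Tr H_+H_-=-2I_2(p)$. Therefore
\[
F(p)=1-2I_2(p)+\Oh(\ep^4),\qquad \rho(p)=I_1(p)+\Oh(\ep^3),
\]
with $I_1=\Oh(\ep)$ and $I_2=\Oh(\ep^2)$. The same holds for $q$, and both $\tau(p)$ and $\tau(q)$ are $\frac12\tau(r)+\Oh(1)$.
It remains to substitute this into \eqref{main}.
\end{proof}

Fix a direction $\om\in\R^2$ with $0<\om_2\le\om_1$. Up to lattice symmetries this covers all directions. Let $\xi^*$ minimize
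$\langle\om,\xi\rangle$ on $\overline\B$, let $Z=(z_*,w_*)$ be a zero of $P$ over $\xi^*$, and write $Z^p=z_*^mw_*^n$ for $p=(m,n)$.

By Lemma \ref{amoeba}(c), $\xi^*+(0,\ep)\in\B$ for small $\ep>0$. By (a) and (b), $\La$ is analytic near the circle $|z|=|z_*|$, and
$\La(z_*)=w_*$. Moreover, $|\La|$ attains its maximum on this circle only at $z_*$ and $\bar z_*$. By (c), the function
\[
\psi(\zeta)=\om_1\zeta+\om_2\ln\La(e^\zeta)
\]
has a critical point at $\zeta_*=\ln z_*$. Define $\ell\ge2$ and $\beta\ne0$ by
\[
\psi(\zeta)=\psi(\zeta_*)+\beta(\zeta-\zeta_*)^\ell+\cdots .
\]

The point $Z$ is an isolated solution, of multiplicity $\ell-1$, of the system $P=0$, $\om_2zP_z=\om_1wP_w$. So are $\bar Z$, $Z^{-1}$, and
$\bar Z^{-1}$. By Bernstein's theorem \cite{Ber}, the total multiplicity of the isolated solutions with $zw\ne0$ is at most twice
the area of the Newton polygon of $P$, which gives the bound $6$. Hence $\ell\le4$ if $Z$ is real, and $\ell=2$ if it is not. The algebraic function
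$z\La'/\La$ has finitely many critical points, so $\ell=2$ for all but finitely many directions. If $k^2>0$, then $Z$ is real and $\ell=2$ in every
direction, by (b).

Let $c_2=c_4=1$, $c_3=\sqrt3/2$, and
\begin{equation}\label{A}
A=\frac{2d}{\De(z_*)}\times\begin{cases}
\dfrac{c_\ell\,\Ga(1/\ell)}{\pi\ell}\Big(\dfrac2{|\beta|}\Big)^{1/\ell},&Z\text{ real},\\[2ex]
(2\pi\beta)^{-1/2},&Z\text{ not real}.\end{cases}
\end{equation}

\begin{theo}\label{dir}
Let $k\ne0$, and let $N\to\infty$ with $r\in\mathcal S$ and $r-N\om$ bounded. If $Z$ is real, then
\begin{equation}\label{real}
K_2(r)=K_2(\infty)\Big[1-\frac{A^2Z^r}{N^{2/\ell}}\big(1+\Oh(N^{-1/\ell})\big)\Big],
\end{equation}
and for $\ell=2$ the error improves to $\Oh(N^{-1})$. If $Z$ is not real, then
\begin{equation}\label{cplx}
\begin{aligned}
K_2(r)=K_2(\infty)\Big[1-\frac1N\Big(&2\Re(A^2Z^r)+2|A|^2\Re(Z^p\bar Z^q)\\
&+h(z_*,\bar z_*)|A|^2\big(|Z^p|^2+|Z^q|^2\big)+\Oh\big(|Z^r|/N\big)\Big)\Big].
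\end{aligned}
\end{equation}
In both cases $|Z^r|=e^{-\tau(r)+\Oh(1)}$.
\end{theo}

\begin{proof}
Integrate over $|z|=|z_*|$. Since $p=\frac N2\om+\Oh(1)$, the density of $\mu_p$ is $e^{N\psi/2}$ times a factor that is analytic and bounded
near the saddle points. Away from $z_*$ and $\bar z_*$ it is exponentially smaller than $|Z^p|$. By the saddle point method, $z_*$ contributes
to $I_1(p)$ the amount
\[
\frac{2d\,Z^p}{\De(z_*)}\,\frac1{2\pi}\int_{-\infty}^\infty e^{N\beta(i\theta)^\ell/2}d\theta\;\big(1+\Oh(N^{-1/\ell})\big)
=\frac{AZ^p}{N^{1/\ell}}\big(1+\Oh(N^{-1/\ell})\big).
\]
For $\ell=2$ the odd terms cancel and the relative error is $\Oh(N^{-1})$. If $Z$ is not real, $\bar z_*$ contributes the complex conjugate.

In $I_2(p)$ we have $h(z,z')=\Oh(|z-z'|^2)$. So the region where both variables are near the same saddle point contributes
$\Oh(|Z^p|^2N^{-4/\ell})$. If $Z$ is not real, the two mixed regions together give
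$h(z_*,\bar z_*)|AZ^p|^2/N+\Oh(|Z^p|^2/N^2)$. The same applies to $q$, and \eqref{twof} completes the proof.
\end{proof}

\emph{Remark.} Exceptional directions occur already for $a=b=c$. For $z=e^{i\theta}$ we then have $z\La^2=e^{-2g}$, where
\[
\cosh g=\cos\frac\theta2+\frac1{\cos\frac\theta2}=2+\frac{\theta^4}{64}+\cdots .
\]
Thus $\ell=4$ in the direction $(1,2)$, and by symmetry in all six directions perpendicular to the edges of the equilateral lattice. In these
directions the power in the correction is $|r|^{-1/2}$.

The estimates of Theorem \ref{dir} are for fixed weights and a fixed direction. We do not work out the transitions as $k\to0$, as a weight
tends to zero, or as $\om$ approaches an exceptional direction, although Theorem \ref{exact} applies in all these regimes.

\section{Asymptotics of the monomer-monomer correlation function. Adjacent rows}\label{sRow}

Let $r=(n,1)$, so that $p=(m,0)$ and $q=(n-m,1)$ with $m=\lfloor n/2\rfloor$. For $k\ne0$ put
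\[
\Omega=\frac{\al(1-\al\al')}{(1-\al^2)(\al-\al')}\,,\qquad \La_0=-\frac{E(\al)}{2B(\al)}\,.
\]

\begin{theo}\label{rows}
Let $a,b,c>0$ and $n\to\infty$. In the subcritical case,
\begin{equation}\label{sub}
K_2(n,1)=K_2(\infty)\Big[1-\frac{2\al^n}{\pi n}\big(\Omega\La_0+\Oh(n^{-1})\big)\Big].
\end{equation}
In the supercritical case,
\begin{equation}\label{super}
K_2(n,1)=K_2(\infty)\Big[1-\frac2{\pi n}\Big(2\Re(\Omega\La_0\al^n)+|\Omega||\al|^{2m}Q_n+\Oh\big(|\al|^n/n\big)\Big)\Big],
\end{equation}
where $Q_n=2\Re\La_n-k^2(1+|\La_n|^2)$, with $\La_n=\La_0$ for even $n$ and $\La_n=\al\La_0$ for odd $n$.
\end{theo}

\begin{proof}
By Lemma \ref{amoeba}(a) and (d), the error in \eqref{twof} is $\Oh(|\al|^{2n})$, and $\La$ is analytic and bounded for $|\al|<|z|<1$.
So $\La$ has no pole on $|z|=|\al|$. Also $B(\al)\ne0$, since otherwise $E(\al)=0$ and $\La$ would grow like $(z-\al)^{-1/2}$. Hence $\La(\al)=\La_0$.

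Shrink the contours to a slightly smaller circle together with loops around the branch points of modulus $|\al|$. Near $\al$, by \eqref{De} and \eqref{alk},
\[
\frac{2d}{\De(z)}=\frac{\Omega^{1/2}}{\sqrt{1-\al/z}}\,\big(1+\Oh(z-\al)\big).
\]
The functions $\La$ and $h$ are analytic in $\sqrt{z-\al}$. Their odd parts, divided by $\De$, are analytic at $\al$ and contribute nothing. By Watson's lemma,
the loop around $\al$ contributes to $I_1(m,j)$, $j=0,1$, the amount
\[
\frac{\al^m}{\sqrt{\pi m}}\,\big(\Omega^{1/2}\La_0^j+\Oh(m^{-1})\big).
\]
If $k^2<0$, the loop around $\bar\al$ contributes the conjugate. Since $h(\al,\al)=0$, the terms of $I_2(m,j)$ with both variables on the same loop are
$\Oh(|\al|^{2m}m^{-2})$. If $k^2<0$, then $h(\al,\bar\al)=-k^2$ by \eqref{h} and \eqref{alk}, and so
\[
I_2(m,j)=-\frac{|\al|^{2m}}{\pi m}\big(k^2|\Omega||\La_0|^{2j}+\Oh(m^{-1})\big).
\]
Substitution into \eqref{twof} gives both formulae.
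\end{proof}

For the weights $(1,1,t)$, formula \eqref{sub} covers $0<t<\frac12$, and \eqref{super} covers all $t>\frac12$. The constants in \eqref{super} are analytic in $t$,
so there is no transition at $t=1$.

\emph{The critical value $t=\frac12$.} Here $\al=\al'=\sqrt3-2$, $2d=2\sqrt3$, $\De=4+z+z^{-1}$, and $\La=-1/(4+z)$. A single residue gives
$I_1(m,j)=\al^{m+j}$ for $m,j\ge0$. By \eqref{crit} and symmetry,
\begin{equation}\label{half}
K_2(r)=\frac16\Big(1-(\sqrt3-2)^{r_1+r_2}\Big)\qquad\text{for all } r\ne0\text{ with } r_1,r_2\ge0 .
\end{equation}

\emph{The isotropic value $t=1$.} Here $k^2=-(2-\sqrt3)^2$ and
\begin{gather*}
\al=\kappa^{-1}e^{i\vartheta},\qquad \kappa=1+\sqrt3+\sqrt{3+2\sqrt3},\qquad \vartheta=\arccos(1-\sqrt3),\\
\La_0=-\kappa^{1/2}e^{-i\vartheta/2},\qquad \Omega=\frac{2+\sqrt3}{4\cdot3^{1/4}}\,e^{i\pi/4}.
\end{gather*}
For both parities of $n$ we get $|\al|^{2m}Q_n=(2\sqrt3-4)\kappa^{1/2-n}$. Hence
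\begin{equation}\label{iso}
\begin{gathered}
K_2(n,1)=K_2(\infty)\Big[1+\frac{\kappa^{1/2-n}}{3^{1/4}\pi n}\,X_n\Big],\\
X_n=1+(2+\sqrt3)\cos\Big(\big(n-\tfrac12\big)\vartheta+\frac\pi4\Big)+\Oh(n^{-1}).
\end{gathered}
\end{equation}
As a check, we compare the leading term with the values of $X_n$ obtained from Table III of \cite{FMS}:
\[
\begin{array}{c|rrrrr}
n&11&12&13&14&15\\\hline
\text{from \cite{FMS}}&3.85&-2.82&3.75&0.52&-1.05\\
\text{leading term}&3.68&-2.73&3.78&0.66&-1.28
\end{array}
\]

\emph{Comparison with \cite{BB}.} The numbers $\al,\al'$ are $-\xi_1,-\xi_2$ of \cite{BB}, up to order. So the correlation length and the frequency agree with
those found there. The amplitudes do not agree with the ones printed in the arXiv version of \cite{BB}. By Theorem \ref{rows}, the constant called $C_1$ there
vanishes in both regimes. As $t\to0$, the amplitude $2\Omega\La_0/\pi$ is asymptotic to $-1/(2\pi t)$, whereas \cite{BB} reports the orders $t^{-5}$ and $t^{-3}$.
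The constants listed in \cite{BB} for $t\to1$ would make the correction negative for all large $n$, in conflict with \eqref{iso} and with the signs in the table.

\appendix

\section{Proof of Theorem \ref{split}}\label{AppA}

\emph{Two identities.} For a set $X$ of kagome sites, let $\Pi$ be the projection onto $\ell^2(X)$, and let $D_X=I-2\Pi$. Then
\begin{equation}\label{a1}
(D_X-W)(I-W)^{-1}=I-\Pi-\Pi G .
\end{equation}
This operator is block triangular. So $D_X-W$ is invertible if and only if $G_X$ is, and for a finite $X$ of even size the determinant of \eqref{a1} is $\det G_X$.
With $X'$ the complement of $X$, inversion gives
\begin{equation}\label{a2}
2(D_X-W)^{-1}=\begin{pmatrix}-I-G_X^{-1}&-G_X^{-1}G_{XX'}\\-G_{X'X}G_X^{-1}&I+G_{X'}-G_{X'X}G_X^{-1}G_{XX'}\end{pmatrix}.
\end{equation}
The same formulae hold for $U$, and for $-W$ with $G^-$ in place of $G$.

Suppose next that a set $X_0$ meets every upper and lower triangle in an even number of sites. Then there are signs $g(h)=\pm1$ on the centers such that
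$h+e_j\in X_0$ exactly when $g(h)\ne g(h+2e_j)$. Define diagonal matrices by $g'(h+e_j)=g''(h-e_j)=g(h)$. Then $g'Ug''=U$ and $g'g''=D_{X_0}$, so
\begin{equation}\label{gauge}
g'(D_X-U)g''=D_{X\triangle X_0}-U .
\end{equation}
Call the triangles meeting $X$ in an odd number of sites the ends of $X$. By \eqref{a1} and \eqref{gauge}, for finite sets of even size $\det G_X$ depends only on the ends of $X$.

\emph{Independence of the string.} We work on a large torus. Allow $R$ to be any matrix in the connected analytic manifold $-SO(3)$. For two strings with the same ends, the
quantities $\sgn\ga\Pf G_\ga$ are rational functions of $R$ with equal squares. So they coincide up to a sign that does not depend on $R$.

To find the sign, note that the pairs $x_{2i-1},x_{2i}$ lie in distinct triangles of one kind. Take for $R$ the negative of the cyclic permutation matrix for which $U$ moves sites
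around the triangles of this kind. Then $U^3=-I$ and $G=U-U^{-1}$. Thus $G(x,x+e_j)=-1$ within such a triangle, and $G$ vanishes between different triangles. Hence
$\sgn\ga\Pf G_\ga=1$ for both strings, and the sign is $+1$. Since $P>0$ on the unit torus, the entries of $G$ converge as $M\to\infty$, and \eqref{C} is well defined.

Reversing a string of length $2l$ multiplies both $\sgn\ga$ and $\Pf G_\ga$ by $(-1)^l$. So $C$ and $C^*$ are even. By \eqref{U}, $U_-(x,x')=U(-x',-x)$, and hence
$G^-(x,x')=-G(-x,-x')$ on the kagome sites. Therefore
\begin{equation}\label{dual}
\sgn\ga\,\Pf G^-_\ga=\sgn(-\ga)\,\Pf G_{-\ga}.
\end{equation}
Since $x\mapsto-x$ exchanges the upper and lower triangles, replacing $G$ by $G^-$ in \eqref{C} exchanges $C$ and $C^*$.

\emph{Two monomers.} By translation invariance, we may assume that $x$ and $y=x+r$ are kagome sites. The honeycomb graph stays connected when two edges are removed. So there is a string
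$\ga$, avoiding $x$ and $y$, from the upper triangle at $x$ to the upper triangle at $y$. Then $\ga'=(x,\ga,y)$ is a string between the lower triangles at $x$ and $y$. Let $2p$ and $2q$ be
the displacements of $\ga$ and $\ga'$. The two triangles at a site are reflections of each other in that site, and this gives \eqref{pq}.

Put $\K^\ga=S(D_\ga W-W^{\rm T}D_\ga)$. For each site $h+e_j$ of $\ga$, this reverses the signs of three consecutive edges at that site, namely those crossed by a dual path between its two
triangles. So signs are reversed along a dual path from a face at $x$ to a face at $y$. As in \cite{FS,FMS}, the matrix $\K^\ga_{\hat x\hat y}$, with the rows and columns $x,y$ deleted,
is then a Kasteleyn matrix of the graph with $x,y$ removed.

On the torus, Kasteleyn's formula reads $Z_M=\frac12\sum_\epsilon s_\epsilon\Pf\K_\epsilon$. The sum is over the four periodic or antiperiodic boundary conditions. The signs $s_\epsilon$ are
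determined, up to a common factor, by the orientation and a reference matching along two basic cycles \cite{CR}. Our modification is confined to a disk. Hence the same signs serve for $Z_M(x,y)$, and
\[
\frac{Z_M(x,y)}{Z_M}=\Big|\sum_\epsilon\pi_\epsilon\mathcal R_\epsilon\Big|,\qquad
\pi_\epsilon=\frac{s_\epsilon\Pf\K_\epsilon}{2Z_M},\qquad
\mathcal R_\epsilon=\frac{\Pf(\K^\ga_\epsilon)_{\hat x\hat y}}{\Pf\K_\epsilon}\,.
\]
Here $\sum\pi_\epsilon=1$, and $|\pi_\epsilon|\le\frac12$ because a Pfaffian is a signed sum over matchings. Up to a sign independent of $\epsilon$, $\mathcal R_\epsilon$ is a fixed polynomial in finitely many
entries of $\K_\epsilon^{-1}$. These entries have limits that do not depend on $\epsilon$. So $K_2(r)$ exists and equals $\lim|\mathcal R_\epsilon|$.

It remains to compute $\mathcal R_\epsilon$. Let $W'=D_\ga W$. Then $\K^\ga=S(W'-I)(W'+I)W'^{-1}$ and $\det D_\ga=1$, so by \eqref{a1},
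\[
\Big|\frac{\Pf\K^\ga}{\Pf\K}\Big|=\big|\Pf G^+_\ga\,\Pf G^-_\ga\big| .
\]
Suppose first that this is not zero. We have
\[
2S(\K^\ga)^{-1}=(I+W')^{-1}-(I-W')^{-1}.
\]
By \eqref{a2} and the Schur complement formula for Pfaffians,
\[
2(I\mp W')^{-1}(x,y)=2(D_\ga\mp W)^{-1}(x,y)=\Pf G^\pm_{\ga'}/\Pf G^\pm_\ga .
\]
Since $\Pf\K^\ga_{\hat x\hat y}=\pm\Pf\K^\ga\cdot(\K^\ga)^{-1}(x,y)$, we obtain
\begin{equation}\label{a3}
4S\,|\mathcal R_\epsilon|=\big|\Pf G^+_\ga\Pf G^-_{\ga'}-\Pf G^-_\ga\Pf G^+_{\ga'}\big| .
\end{equation}
This computation is valid for any orthogonal $W$ without the eigenvalues $\pm1$. For such $W$, the matrix $G^+=(G^-)^{-1}$ is an arbitrary invertible antisymmetric matrix. The condition
$\Pf G^\pm_\ga\ne0$ is therefore dense, and \eqref{a3} holds without it by continuity. Letting $M\to\infty$ and using \eqref{dual}, we get \eqref{splitf}.

\section{Proof of Theorem \ref{fred}}\label{AppB}

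Let $p=(m,n)$ with $m,n\ge0$. Let $\Ga_1$ consist of the blocks $(-1-j,0)$ and $\Ga_2$ of the blocks $(m+j,n)$, $j\ge0$, and put $\Ga=\Ga_1\cup\Ga_2$. The ends of $\Ga$ are the upper triangles
\[
T=\{(-2,1),(-1,1),(-1,2)\}\quad\text{and}\quad T+2p .
\]
Write $G_1,G_2$ for the diagonal blocks of $G_\Ga$, and $G_{21}=-G_{12}^{\rm T}$ for the off-diagonal one. We integrate over a circle of radius slightly less than $1$.

\emph{The determinant $F(p)$.} For a symbol $\Psi$, let $\mathcal T(\Psi)$ be the matrix with the entries $\oint z^{j-j'}\Psi\frac{dz}{2\pi iz}$, $j,j'\ge0$. It is upper triangular if $\Psi$ is analytic in the
disk, and then $\mathcal T(\Psi)(z^j\chi)_j=(z^j\Psi(z)\chi)_j$ for any vector $\chi$. By \eqref{fac},
\begin{equation}\label{b1}
G_2=\mathcal T(JY(z))\,\mathcal T(Y(z^{-1})^{-1}),\qquad G_2^{-1}=\mathcal T(Y(z^{-1}))\,\mathcal T(Y(z)^{-1}J^{-1}).
\end{equation}
Using $Y^{-1}J=JY^{\rm T}$, we obtain
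\begin{equation}\label{b2}
\sum_{j,j'\ge0}z^j\,(G_2^{-1})_{jj'}\,z'^{j'}=-\frac{Y(z)JY(z')^{\rm T}}{1-zz'}\,.
\end{equation}
Since $G_1=\mathcal T(\Phi(z^{-1}))$, the same formula holds for $G_1$ with $Y^{-1}$ in place of $Y$. Put
\[
\xi=(Y^{\rm T})^{-1}\begin{pmatrix}1\\-f_-\end{pmatrix},\quad \eta=Y^{\rm T}\begin{pmatrix}f_+\\1\end{pmatrix},\quad
V_2(z)=(z^j\xi)_{j\ge0},\quad V_1(z)=(z^j\eta)_{j\ge0}.
\]
By \eqref{Gn} and \eqref{rank}, $G_{21}=\int V_2V_1^{\rm T}z\,d\mu_p$, a trace class operator. By \eqref{b2},
\begin{equation}\label{b3}
V_1(z)^{\rm T}G_1^{-1}V_1(z')=-h_+(z,z'),\qquad V_2(z)^{\rm T}G_2^{-1}V_2(z')=-h_-(z,z').
\end{equation}
Therefore
\begin{equation}\label{b4}
\det\big[G_\Ga(G_1\oplus G_2)^{-1}\big]=\det\big(I+G_2^{-1}G_{21}G_1^{-1}G_{21}^{\rm T}\big)=F(p).
\end{equation}
Note that $F(m,n)\to1$ if $m\to\infty$ with $n$ fixed. The same is true if $n\to\infty$ with $m$ fixed, since $|\La|<1$ on the unit circle.

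\emph{Comparison with $C(p)^2$.} Take $m'>m$ so large that $F(m',n)\ne0$. Let $\Ga'$ and $\Ga_2'$ be the sets for $(m',n)$, let $X=\Ga\setminus\Ga'$, and let $\ga'$ be a string from $T$ to $T+2(m',n)$.
By \eqref{b4}, $G_{\Ga'}$ is invertible. By \eqref{gauge} with $X_0=\Ga'\triangle\ga'$, so is $G_{\ga'}$, and
\[
\det\big[(D_\Ga-U)(D_{\Ga'}-U)^{-1}\big]=\det\big[(D_{\ga'\triangle X}-U)(D_{\ga'}-U)^{-1}\big]=\frac{C(m,n)^2}{C(m',n)^2}\,.
\]
By \eqref{a1}, the left side is the determinant of the Schur complement of $G_{\Ga'}$ in $G_\Ga$. By \eqref{b4}, $F(m,n)/F(m',n)$ is this determinant divided by the corresponding one for
$\Ga_2'\subset\Ga_2$. The latter is the reciprocal of a leading block minor of $G_2^{-1}$, and it equals $1$ by the triangular factorization \eqref{b1}. Hence
\begin{equation}\label{b5}
C(m,n)^2=E_n(a,b,c)\,F(m,n),\qquad E_n(a,b,c)=\lim_{m'\to\infty}C(m',n)^2 .
\end{equation}

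The reflection $x\mapsto(-x_2,-x_1)$ preserves the upper triangles. By \eqref{U}, it carries $U$ to the transpose of the operator $U$ for the weights $(b,a,c)$. Thus
\[
C(m,n;a,b,c)^2=C(n,m;b,a,c)^2=E_m(b,a,c)\,F(n,m;b,a,c).
\]
Letting $m\to\infty$, we get $E_n(a,b,c)=\lim_mE_m(b,a,c)$. So $E_n$ does not depend on $n$.

For $n=0$, $C(m,0)^2$ is the block Toeplitz determinant of order $m$ with the symbol $Y(z)Y(z^{-1})^{-1}$. Conjugating $\mathsf A$ to triangular form, we write it as the product of the scalar Toeplitz determinants with the symbols
$\varphi$ and $1/\varphi$, where
\[
\varphi(z)=\left[\frac{(1-\al z)(1-\al'/z)}{(1-\al'z)(1-\al/z)}\right]^{1/2}.
\]
The strong Szeg\H o theorem \cite{BS} states that if $\ln\varphi=\sum_{j\ne0}l_jz^j$ is analytic near the unit circle, then these determinants tend to $\exp\sum_{j\ge1}j\,l_jl_{-j}$. Hence
\[
E_0=\exp\Big(-\sum_{j\ge1}\frac{(\al^j-\al'^j)^2}{2j}\Big)=\left[\frac{(1-\al^2)(1-\al'^2)}{(1-\al\al')^2}\right]^{1/2}=\sqrt{1-k^2}.
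\]
This proves the first assertion.

\emph{The ratio $C^*(p)/C(p)$.} Let $p\in\mathcal S\setminus\{0\}$ and $F(p)\ne0$. Start at $x_0=(-2,1)$, the last site of $\Ga_1$. Make $2(m-n)$ steps $e_1$ and then $2n$ steps $-e_3$, arriving at
$y=x_{2m}=x_0+2p$. The string $\ga=(x_1,\dots,x_{2m})$ computes $C(p)$, and the string $(x_0,\dots,x_{2m-1})$ computes $C^*(p)$. Their signs agree, because the total number of steps $e_1$ is even.

Moving $x_0$ to the last place changes the sign of the second Pfaffian. A Pfaffian is linear in its last column, so by \eqref{a2},
\[
\frac{C^*(p)}{C(p)}=-\big(G_\ga^{-1}G_{\ga,x_0}\big)_y=2(D_\ga-U)^{-1}(y,x_0).
\]
Apply \eqref{gauge} with $X_0=\Ga\cup\ga$, taking $g=1$ below this infinite path and $g=-1$ above it. The center $x_0-e_2$ is below and the center $y+e_2$ is above. So $g'(x_0)=1$ and $g''(y)=-1$.
By \eqref{a2} again,
\begin{equation}\label{b6}
\frac{C^*(p)}{C(p)}=-2(D_\Ga-U)^{-1}(y,x_0)=G_{y\Ga}\,G_\Ga^{-1}\mathbf e,
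\end{equation}
where $\mathbf e$ is the unit vector at $x_0$.

Let $G_\Ga^{-1}\mathbf e=(\phi_1,\phi_2)$ and $\chi(z)=V_1(z)^{\rm T}\phi_1$. Then
\[
\phi_2=-G_2^{-1}\int V_2\,\chi\,z\,d\mu_p,\qquad \phi_1=G_1^{-1}\big(\mathbf e+G_{21}^{\rm T}\phi_2\big).
\]
The analogue of \eqref{b2} for $G_1$, at $z'=0$, gives $V_1^{\rm T}G_1^{-1}\mathbf e=1$. Hence $\chi=1-H_+H_-\chi$ by \eqref{b3}.

The site $y$ is the first component of the block $(m-1,n)$. By \eqref{Gn}, the rows of $G$ at this block send $\phi_1$ to $\int\xi\chi\,d\mu_p$. By \eqref{b1}, they send $G_2^{-1}V_2(z)$ to
\[
z^{-1}\big(JY(z)-J\big)Y(z)^{-1}J^{-1}\xi=z^{-1}\big(\xi-Y^{\rm T}\xi\big).
\]
So they send $(\phi_1,\phi_2)$ to $\int Y^{\rm T}\xi\,\chi\,d\mu_p$. The first component of $Y^{\rm T}\xi$ is $1$. Thus \eqref{b6} equals $\int\chi\,d\mu_p=\rho(p)$, and the proof is complete.

\section{Proof of Lemma \ref{amoeba}}\label{AppC}

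The components of the complement of an amoeba are open and convex \cite[Ch.~6]{GKZ}. The symmetry of $\B$ follows from $P(z^{-1},w^{-1})=P(z,w)$.

\emph{Part} (a). By the argument principle and continuity from $\xi=0$, for $\xi\in\B$ and $|z|=e^{\xi_1}$ the polynomial $wP$ has exactly one zero in $|w|<e^{\xi_2}$. This zero continues $\La$ analytically.
It is simple, so $\De^2\ne0$ on the circle, and $|\al|<e^{\xi_1}<|\al|^{-1}$ by \eqref{De}. Exchanging $z$ and $w$, we see that $\B$ is bounded.

\emph{Part} (b). Put $\la_j=abc/a_j^2$, $z=t_2/t_3$, $w=t_3/t_1$, and $Q(t)=\sum\la_jt_j$. Then
\[
P=Q(t)Q(t^{-1})+\delta,\qquad \delta=2\sum_{i<j}\la_i\la_j-\sum_j\la_j^2=\frac{4a^2b^2c^2S^2-\Sigma^2}{a^2b^2c^2}\,.
\]
So $\delta$ and $k^2$ have opposite signs. A point of $\R^2$ is now described by $x_j=\ln|t_j|$, up to a common shift.

Let $\delta<0$. By Heron's factorization, one $\sqrt{\la_j}$ exceeds the sum of the other two. In particular, after relabeling, $\la_3>\la_1+\la_2$. Normalize $t_3=1$, and put
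\[
q(x)=\la_3-\la_1e^{x_1}-\la_2e^{x_2}.
\]
Where $q(x)>0$, we have $|Q(t)|\ge q(x)$, with equality only for $t_1,t_2<0$. Consider the set defined by $q(\pm x)>0$ and $q(x)q(-x)>|\delta|$. It contains $0$, because $q(0)^2+\delta$ is a value of $P$ on the
unit torus. There are no zeros over this set, and there is exactly one zero, a real one, over each boundary point. The function $\ln q(x)+\ln q(-x)$ has a negative definite Hessian. So this set is convex, it equals $\B$,
and its boundary has nonzero curvature.

Let $\delta>0$. For fixed $x$ and any $\varkappa>0$, we describe the solutions of $Q(t)Q(t^{-1})=-\varkappa$ over $x$. Scale $t$ so that $Q(t)=\sqrt\varkappa$. Then $Q(t^{-1})=-\sqrt\varkappa$. Write $t_j=e^{x_j+s}n_j$ with
$s\in\R$ and $|n_j|=1$, and put
\[
l_j=\la_j\cosh(x_j+s),\qquad \theta_j=\tanh(x_j+s).
\]
Adding and subtracting the first equation and the conjugate of the second, we get the equivalent system
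\[
\sum_jl_jn_j=0,\qquad \sum_j\theta_jl_jn_j=\sqrt\varkappa .
\]
The first equation says that the $l_jn_j$ are the sides of a triangle, possibly degenerate. It requires that $s$ belong to the set $\mathcal I$ where the $l_j$ satisfy the triangle inequalities, and it determines the $n_j$ up to a
rotation and a reflection. The second equation fixes the rotation. By the law of cosines, it is solvable exactly when $\Theta(s)=\varkappa$, where, with $\{j,j',j''\}=\{1,2,3\}$,
\begin{align*}
\Theta(s)&=\sum_jl_j^2(\theta_j-\theta_{j'})(\theta_j-\theta_{j''})\\
&=\frac{\sum_j\la_j^2\sinh(x_j-x_{j'})\sinh(x_j-x_{j''})\cosh(x_j+s)}{\prod_j\cosh(x_j+s)}\,.
\end{align*}
Thus the solutions, up to complex conjugation, correspond to the roots of $\Theta(s)=\varkappa$ in $\mathcal I$.

After division by $\cosh s$, the triangle inequalities are linear in $\sg=\tanh s$. So $\mathcal I$ is an interval. Also $\Theta$ is $1-\sg^2$ times a linear function of $\sg$, divided by a polynomial of degree at most
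three that is positive on $[-1,1]$. So the numerator of $\Theta-\delta$ has degree at most three and is negative at $\sg=\pm1$. It has at most two roots in $(-1,1)$, and if there are two distinct roots, then $\Theta>\delta$ between them.
To prove (b) it is therefore enough to show that
\begin{equation}\label{c1}
\Theta\le\delta\ \text{ on }\mathcal I\qquad\text{for all }x\in\overline\B .
\end{equation}

Let $\mathcal U$ be the set of $x$ for which $\Theta(s)>\delta$ at some $s\in\mathcal I$. At such an $s$, at most one triangle inequality is an equality, say $l_3=l_1+l_2$. It does not hold identically in $s$, since
differentiation would then give $\theta_3l_3=\theta_1l_1+\theta_2l_2$ and $\Theta=0$. So a small change of $s$ makes all three inequalities strict. Hence $\mathcal U$ is open.

In $\B$ the equation $\Theta=\delta$ has no root in $\mathcal I$. So $\mathcal U\cap\B$ is the set of $x\in\B$ over which $P$ takes a value in $(-\infty,0]$, and this set is closed in $\B$ by compactness. It does not
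contain the origin. Since $\B$ is connected, $\mathcal U\cap\B$ is empty. Since $\mathcal U$ is open, \eqref{c1} follows.

\emph{Part} (c). We have $4BwP=(2Bw+E)^2-\De^2$, and $\De^2$ has simple zeros. So the gradient of $P$ does not vanish on the curve $P=0$. Let $\zeta^*$ be a logarithm of a zero over $\xi^*\in\partial\B$.
Choose a real vector pointing from $\xi^*$ into $\B$, along which the derivative of $P(e^\zeta)$ at $\zeta^*$ is not zero. Take it as the second axis of real linear coordinates $(\sg_1,\sg_2)$ for $\zeta-\zeta^*$.

Locally the curve is a graph $\sg_2=\varphi(\sg_1)$. There are no zeros over a short segment of the positive second axis, so $\Re\varphi(i\theta)\le0$ for small real $\theta$. Hence $\varphi'(0)$ is real, and after a shear
we may assume that $\varphi'(0)=0$. Then
\[
\Re\varphi(\sg_1)\le o(1)\,|\Re\sg_1|\qquad\text{as }\sg_1\to0 .
\]
By (b), all zeros over points near $\xi^*$ are close to this zero or to its conjugate. So for every $\ep>0$, the set $\B$ contains the part of the sector $\sg_2>\ep|\sg_1|$ near $\xi^*$. The only supporting line at $\xi^*$ is
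therefore $\sg_2=0$, and this is the direction of the tangent to the curve.

\emph{Part} (d). Over a point where $\xi_1$ is minimal on $\overline\B$, part (c) gives $P_w=0$. Hence $\De^2(z)=0$ there and $|z|\le|\al|$. Together with (a) and the symmetry of $\B$, this gives $\tau(e_1)=-\ln|\al|$.

\end{document}
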